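\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Exc}{\operatorname{Exc}}

\begin{document}

\title{Existence of minimizers of weighted least gradient problems: a Wiener criterion for the boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, in every dimension, the data $f\in L^1(\partial\Omega)$ for which the problem
\[
\inf\left\{\int_\Omega a|Du|:\ u\in BV(\Omega),\ u|_{\partial\Omega}=f\right\}
\]
has a minimizer for every mean convex weight $a$. The criterion is pointwise, and is expressed through the lowest eigenvalue of a Schr\"odinger operator on small boundary balls. For $a\equiv1$ in a ball, it describes the largest M\"obius invariant set of traces of least gradient functions. For any fixed mean convex weight, all data in $W^{s,p}(\partial\Omega)$ are attained exactly when $sp\ge 2/3$ in the plane, and exactly when $sp\ge1$ in higher dimensions.
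\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, let $a\in C^1(\overline\Omega)$ be positive, and let $f\in L^1(\partial\Omega)$. We ask when the weighted least gradient problem
\begin{equation}\label{prob}
\inf\left\{\int_\Omega a|Du|:\ u\in BV(\Omega),\ u|_{\partial\Omega}=f\right\}
\end{equation}
has a solution, the boundary values being taken in the sense of traces. This problem appears in conductivity imaging, where $a$ is the measured magnitude of a current density and the minimizer is the voltage potential \cite{NTT}. Moradifam, Nachman and Tamasan \cite{MNT} proved uniqueness in $BV$ for continuous weights and continuous $f$, taking the existence of a regular minimizer as a hypothesis.

For continuous $f$, existence depends on the geometry of the boundary. It was established by Sternberg, Williams and Ziemer \cite{SWZ} for $a\equiv1$, and by Jerrard, Moradifam and Nachman \cite{JMN} for general weights under a barrier condition. For discontinuous $f$ there is a second obstruction. Spradlin and Tamasan \cite{ST} found a Cantor set in the unit circle whose characteristic function is not the trace of any least gradient function in the disk. Describing the data that are traces has remained open since then, even in the disk; see the monograph \cite{GM}. The known sufficient conditions are continuity almost everywhere \cite{Go2,Kl} and membership in $BV(\partial\Omega)$, or in $W^{s,p}(\partial\Omega)$ with $sp\ge2$ (\cite{Go1} for $BV$ in the plane, and Meyer \cite{Me}, who treats a large class of integrands). On the negative side, G\'orny \cite{Go3} showed that the set of traces depends on the norm, and Kline \cite{Kl} showed that it is not a linear space and that membership in it is not a local property.

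In this paper we find the condition on $f$ that is necessary and sufficient for existence to hold independently of the weight. We write $m=n-1$, denote by $D_r(x)$ the geodesic balls of $\partial\Omega$, and use $|\cdot|$ for the natural measure of a subset of $\partial\Omega$ or of $\Omega$. Let $\nu$ be the outer normal and $H$ the sum of the principal curvatures of $\partial\Omega$. The weight $a$ is called {\em mean convex} if
\[
H_a:=H+\partial_\nu\log a>0\qquad\mbox{a.e. on }\partial\Omega .
\]
This is the differential form of the barrier condition. Every smooth domain carries such weights.

\begin{definition}[Wiener condition]\label{def}
For a measurable set $K\subset\partial\Omega$ and $\eta>0$, let
\begin{equation}\label{W}
W_\eta(K;x,r)=\inf_{0\ne\psi\in H^1(D_r(x))}
\frac{r^2\int_{D_r(x)}|\nabla\psi|^2+(\eta r)^{-2}\int_{K\cap D_r(x)}\psi^2}{\int_{D_r(x)}\psi^2}.
\end{equation}
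The set $K$ is {\em thin} at $x$ if $\liminf_{r\to0}W_1(K;x,r)=0$. For $f\in L^1(\partial\Omega)$ put
\[
w_\eta(f;x)=\sup_{\epsilon>0}\ \max_{\pm}\ \liminf_{r\to0}W_\eta\big(\{\pm(f-f(x))>\epsilon\};x,r\big).
\]
We say that $f$ satisfies the {\em Wiener condition} if $w_1(f;x)=0$ for a.e. $x\in\partial\Omega$.
\end{definition}

Thus $r^{-2}W_1$ is the lowest Neumann eigenvalue of $-\Delta+r^{-4}\chi_K$ in $D_r(x)$. When $n=2$, the set $K$ is thin at $x$ if and only if
\begin{equation}\label{planar}
\liminf_{r\to0}\frac{|K\cap D_r(x)|}{r^3}=0 .
\end{equation}

\begin{theorem}[Existence]\label{main}
For $f\in L^1(\partial\Omega)$ the following are equivalent.

(i) $f$ satisfies the Wiener condition.

(ii) Problem (\ref{prob}) has a solution for every mean convex weight.

\noindent If $\Omega$ is a ball, they are also equivalent to each of the following.

(iii) For $a\equiv1$, the problem with datum $f\circ\Psi$ has a solution for every diffeomorphism $\Psi$ of $\partial\Omega$.

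(iv) The same holds for every M\"obius transformation $\Psi$ of $\partial\Omega$.
\end{theorem}

For a single weight, Kline's examples rule out a local description of all solvable data, and we do not attempt to describe all of them. We determine instead, up to dimensional constants, the data that remain solvable when localized. A {\em localization} of $f$ is a function equal to $f$ in a geodesic ball and to a constant outside it.

\begin{theorem}[Fixed weight]\label{fixed}
There are positive constants $c_n,C_n$ such that the following holds for every mean convex weight $a$.

(a) If $w_{H_a(x)}(f;x)<c_n$ for a.e. $x$, then (\ref{prob}) has a solution. In fact every minimizer of the relaxed functional (\ref{relaxed}) below has trace $f$.

(b) If $w_{H_a(x)}(f;x)>C_n$ on a set of positive measure, then (\ref{prob}) has no solution for some localization of $f$.
\end{theorem}

In the classical case of the disk, the two constants can be made equal.

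\begin{theorem}[The disk]\label{disk}
Let $\Omega$ be the unit disk and $a\equiv1$. Theorem \ref{fixed} holds with $c_n=C_n=1/48$ if $w_{H_a(x)}(f;x)$ is replaced by
\[
\sup_{\epsilon>0}\ \max_\pm\ \liminf_{I\ni x,\ |I|\to0}\frac{|I\cap\{\pm(f-f(x))>\epsilon\}|}{|I|^3},
\]
where $I$ ranges over closed arcs.
\end{theorem}

The criterion is explicit enough to settle the existence question in the Sobolev scale, and for typical integrable data.

\begin{corollary}\label{sobolev}
Let $a$ be a mean convex weight, $0<s<1$ and $1\le p<\infty$. Problem (\ref{prob}) has a solution for every $f\in W^{s,p}(\partial\Omega)$ if and only if
\[
sp\ge \tfrac23\quad(n=2),\qquad\qquad sp\ge1\quad(n\ge3).
\]
\end{corollary}

\begin{corollary}\label{generic}
The functions satisfying the Wiener condition form a residual subset of $L^1(\partial\Omega)$. In particular, every integrable function on the sphere is the sum of two traces of least gradient functions in the ball.
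\end{corollary}

A function that is continuous almost everywhere satisfies the Wiener condition trivially, and Section \ref{S5} shows that $BV$ functions satisfy it too. For problem (\ref{prob}) in smooth mean convex domains, Theorem \ref{main} therefore contains the sufficient conditions listed above. To our knowledge, no general necessary condition was known.

\begin{example}
Construct a Cantor set $E$ of positive length in the unit circle by removing, at step $j$, a middle arc of length $c\,2^{-\gamma j}$ from each of the $2^j$ remaining arcs. Here $\gamma>1$ and $c$ is small. Every small arc $I$ meeting $E$ satisfies $|I\setminus E|\ge c'|I|^\gamma$, and the arcs of the construction satisfy the reverse bound with another constant. By Theorem \ref{disk}, $\chi_E$ is the trace of a least gradient function if $\gamma>3$, while some localization of it is not if $\gamma<3$.
\end{example}

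The comparison of arcs with chords behind this example comes from \cite{ST} and was refined in \cite{Go3,Kl}. The proofs below also use the distance function as a barrier, as is customary for this problem, together with the truncation method of De Giorgi and Stampacchia. The counterexamples in Corollary \ref{sobolev} are perforated sets of the kind studied in homogenization \cite{CM}. The main new step is Proposition \ref{key}, which extracts a test function for (\ref{W}) from a level set that attains its boundary values.

\section{Preliminaries}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$. We use the standard facts on traces and slices of $BV$ functions from \cite{AFP}. Inclusions between sets are understood up to null sets.

The relaxed functional
\begin{equation}\label{relaxed}
\cR_f(u)=\int_\Omega a|Du|+\int_{\partial\Omega}a|u-f|\,d\cH^m
\end{equation}
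has a minimizer in $BV(\Omega)$. Moreover, there is a divergence free field $J$ with $|J|\le a$ such that
\begin{equation}\label{dual}
\inf_{u|_{\partial\Omega}=f}\int_\Omega a|Du|=\min_{u\in BV(\Omega)}\cR_f(u)=\int_{\partial\Omega}f\,[J\cdot\nu]\,d\cH^m,
\end{equation}
where $[J\cdot\nu]$ is the normal trace of \cite{An}; see \cite{MRS} for $a\equiv1$ and \cite{Ma,Mo} in general. Hence the solutions of (\ref{prob}) are exactly the minimizers of $\cR_f$ that have trace $f$.

If $F\subset\Omega$ has finite perimeter, the trace of $\chi_F$ is the characteristic function of a set $\tr F\subset\partial\Omega$. At a.e. point of $\tr F$, the set $F$ has density one relative to $\Omega$. For $E\subset\partial\Omega$ we write $\cR_E(F)=\cR_{\chi_E}(\chi_F)$, and $K$ denotes $\partial\Omega\setminus E$.

\begin{lemma}\label{levels}
Let $u$ minimize $\cR_f$. For a.e. $t$, the set $\{u>t\}$ has trace $\{u|_{\partial\Omega}>t\}$ and minimizes $\cR_{\{f>t\}}$ among sets of finite perimeter.
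\end{lemma}
{\bf Proof:} The statement about traces holds for any $BV$ function. The Gauss--Green formula of \cite{An} gives $\cR_E(G)\ge\int_E[J\cdot\nu]$ for all $E$ and $G$. By the coarea formula, (\ref{dual}), and $\int_{\partial\Omega}[J\cdot\nu]=0$,
\[
\int_\R\cR_{\{f>t\}}(\{u>t\})\,dt=\cR_f(u)=\int_\R\int_{\{f>t\}}[J\cdot\nu]\,d\cH^m\,dt .
\]
So the lower bound is attained by $\{u>t\}$ for a.e. $t$. \hfill$\Box$

\medskip

Let $d$ be the distance to $\partial\Omega$. For small $z_0$, the map $(y,z)\mapsto y-z\nu(y)$ parametrizes the collar $\{d<z_0\}$. Let $\cJ(y,z)$ be its Jacobian, and extend $H_a$ to the collar by $H_a=-\partial_z\log(a\cJ)$. Then $\nabla\cdot(a\nabla d)=-aH_a$. For a set $G$ in the collar, with outer normal $\nu_G$, define the excess
\[
\Exc(G)=\int_{\partial^*G\cap\Omega}a\,(1-\nu_G\cdot\nabla d)\,d\cH^m\ge0 .
\]
The divergence theorem gives $\int_\Omega a|D\chi_G|=\Exc(G)+\int_{\tr G}a-\int_GaH_a$. Therefore
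\begin{equation}\label{identity}
\cR_E(G)-\cR_E(\emptyset)=\Exc(G)+2\int_{K\cap\tr G}a\,d\cH^m-\int_GaH_a\,dx .
\end{equation}

Near a point $x\in\partial\Omega$, we let $y\in\R^m$ denote normal coordinates of $\partial\Omega$ centered at $x$. The Euclidean metric is then $dz^2+g_z$. We fix $r_0\le z_0$, independent of $x$, such that $\frac12I\le g_z\le2I$ for $|y|,z<r_0$. In these coordinates let $(\nu',\nu_z)$ be the outer normal of $G$ for the flat metric, and set
\[
X(G;U)=\int_{\partial^*G\cap U\cap\{z>0\}}(1-\nu_z)\,d\cH^m .
\]
The integrand of $\Exc$ becomes $a\sqrt{\det g_z}\,\big(\sqrt{\nu_z^2+g_z^{-1}\nu'\cdot\nu'}-\nu_z\big)$. Consequently, in any region where $a(x)/2\le a\le2a(x)$,
\begin{equation}\label{compare}
c\,a(x)X\le\Exc\le C\,a(x)X .
\end{equation}
We shall use that $|\nu'|^2\le2(1-\nu_z)$ and $(\nu_z)_-\le1-\nu_z$. A piece of the graph of a Lipschitz function $h$, oriented upwards, contributes at most $\frac12\int|\nabla h|^2$ to $X$.

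The next lemma keeps a minimizer close to the boundary.

\begin{lemma}\label{confine}
Let $F$ minimize $\cR_E$. Let $z_1>0$ satisfy $3z_1<z_0$, and suppose that $\sup a\le Q\inf a$ on $\{d\ge2z_1\}$. There is $c_Q=c(n,Q)>0$ such that $F\subset\{d\le3z_1\}$ whenever
\[
\int_Ea<c_Q\,z_1^m\inf_{\{d\ge2z_1\}}a\qquad\mbox{and}\qquad\int_Ea<\int_K\min_{0\le z\le3z_1}(a\cJ)(y,z)\,d\cH^m(y).
\]
In particular, for fixed $a$ and $z_1$ the conclusion holds when $|E|$ is small enough.
\end{lemma}
{\bf Proof:} We have $\cR_E(F)\le\cR_E(\emptyset)=\int_Ea$. If the support of $D\chi_F$ met $\{d\ge3z_1\}$, the lower density estimate for quasiminimal sets, applied in a ball of radius $z_1$, would contradict the first inequality. So $\chi_F$ is constant near the connected set $\{d\ge3z_1\}$. Suppose the constant is $1$. Then for a.e. $y\in K$, either $y\in\tr F$ or $\chi_F(y,\cdot)$ has a jump in $(0,3z_1)$. Integrating over $K$ contradicts the second inequality. \hfill$\Box$

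\medskip

We finish with some properties of (\ref{W}). The quantity $W_\eta$ increases with $K$, and
\begin{equation}\label{etas}
W_\eta\le\max\{1,(\eta'/\eta)^2\}\,W_{\eta'} .
\end{equation}
It suffices to use restrictions of Lipschitz functions on $\partial\Omega$ in (\ref{W}). Hence $W_\eta$ is upper semicontinuous in $(x,r,\eta)$, and the sets defined through it below are measurable. We may also assume that $\psi\ge0$ and that $\psi^2$ has mean one. If the quotient in (\ref{W}) is then at most $w$, the Poincar\'e inequality yields
\begin{equation}\label{nearone}
\int_{D_r(x)}(\psi-1)^2\le Cwr^m .
\end{equation}
For $m=1$ we even have $(\psi-1)^2\le Cw$ pointwise. Together with the choice $\psi\equiv1$, this proves the characterization (\ref{planar}).

\begin{lemma}\label{invariance}
Let $\Psi$ be a diffeomorphism of $\partial\Omega$ that multiplies distances within $D_\delta(y)$ by factors between $\lambda/Q$ and $Q\lambda$, where $\delta\le r_0$. For $\rho\le\min\{r_0,\lambda\delta\}$,
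\[
W_{1/\lambda}(\Psi K;\Psi y,\rho)\ge c(n,Q)\min\Big\{1,\ W_1\Big(K;y,\frac{\rho}{Q\lambda}\Big)\Big\}.
\]
In particular, thinness and the Wiener condition are invariant under diffeomorphisms.
\end{lemma}
{\bf Proof:} Take a normalized test function $\psi$ for the left side, with quotient $w$. The image of $D_{\rho/(Q\lambda)}(y)$ occupies a fixed fraction of $D_\rho(\Psi y)$. If $w\le c(n,Q)$, then by (\ref{nearone}) the mean of $(\psi\circ\Psi)^2$ over $D_{\rho/(Q\lambda)}(y)$ is at least $1/2$. A change of variables shows that the quotient of $\psi\circ\Psi$ is at most $C(n,Q)w$. The last assertion follows by taking $\lambda=1$. \hfill$\Box$

\section{Existence of minimizers}

We first show that a small competitor of sufficiently negative cost forces every minimizer to touch the boundary.

\begin{lemma}\label{cap}
Let $F$ minimize $\cR_E$ and let $x\in\partial\Omega$. Suppose there are $L,\theta>0$ such that, for a sequence of radii $r\to0$, there are sets $P\subset\{|y|<r,\ 0<z<Lr^2\}$ with
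\[
\cR_E(P)\le\cR_E(\emptyset)-\theta r^{m+2}.
\]
Then $\tr F$ has positive upper density at $x$.
\end{lemma}
{\bf Proof:} In this proof, constants may depend on anything but $r$. The functional is submodular:
\[
\cR_E(F\cup P)+\cR_E(F\cap P)\le\cR_E(F)+\cR_E(P).
\]
Since $F$ is a minimizer, $G=F\cap P$ satisfies $\cR_E(G)\le\cR_E(P)$. By (\ref{identity}) and (\ref{compare}),
\[
|G|\ge cr^{m+2}\qquad\mbox{and}\qquad X(G;\R^n)\le C|G|\le Cr^{m+2}.
\]
Apply the divergence theorem in the flat coordinates to the field $(z-Lr^2)e_z$ on $G$. This gives
\[
|G|\le CLr^2\big(|\tr G|+X(G;\R^n)\big).
\]
Hence $|\tr F\cap D_r(x)|\ge|\tr G|\ge cr^m-Cr^{m+2}$. \hfill$\Box$

\begin{lemma}\label{build}
There is $c_n>0$ with the following property. If $\eta=H_a(x)>0$ and $\liminf_{r\to0}W_\eta(K;x,r)<c_n$, then the sets $P$ required in Lemma \ref{cap} exist.
\end{lemma}
{\bf Proof:} Take a small $r$ and a Lipschitz $\psi\ge0$ on $D_r(x)$, of mean square one, whose quotient in (\ref{W}) is less than $c_n\le1$. For $0<\theta<1$ let
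\[
h=\theta\eta\,(r^2-|y|^2)_+\min\{1,(4\psi-1)_+\},\qquad P=\{0<z<h(y)\}.
\]
If $c_n$ is small, (\ref{nearone}) shows that $\psi\ge1/2$ on at least half of $D_{r/2}(x)$. Also $\psi>1/4$ wherever $h>0$. Therefore
\[
\int h\ge c\theta\eta r^{m+2},\qquad\int|\nabla h|^2\le C\theta^2\eta^2r^{m+2},\qquad|K\cap\{h>0\}|\le Cc_n\eta^2r^{m+2}.
\]
For small $r$ we have $H_a\ge\eta/2$ and $a(x)/2\le a\le2a(x)$ on $\overline P$. By (\ref{identity}) and (\ref{compare}),
\[
\cR_E(P)-\cR_E(\emptyset)\le a(x)\eta^2r^{m+2}\,(C\theta^2+Cc_n-c\theta).
\]
Choose $\theta$, and then $c_n$, so that the last factor is negative. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{fixed}(a):} Let $u$ minimize $\cR_f$, and let $t$ be a level for which Lemma \ref{levels} holds. Put $E=\{f>t\}$ and $F=\{u>t\}$. If $x\in E$, then $K\subset\{f<f(x)-\epsilon\}$ for small $\epsilon$. By Lemmas \ref{cap} and \ref{build}, $\tr F$ has positive upper density at a.e. point of $E$. The Lebesgue density theorem gives $E\subset\tr F=\{u|_{\partial\Omega}>t\}$. Using a countable dense set of levels, we obtain $u|_{\partial\Omega}\ge f$. The same argument for $-u$ and $-f$ gives the opposite inequality. \hfill$\Box$

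\medskip

{\bf Proof of Theorem \ref{disk}(a):} Let $P$ be the region between an arc $I\ni x$ and its chord. Its height is at most $|I|^2/8$, and
\[
\cR_E(P)-\cR_E(\emptyset)=2\sin\frac{|I|}2-|I|+2|K\cap I|=-\frac{|I|^3}{24}+2|K\cap I|+O(|I|^5).
\]
So Lemma \ref{cap} applies, with $r=2|I|$, whenever $\liminf|K\cap I|/|I|^3<1/48$. The rest of the preceding proof is unchanged. \hfill$\Box$

\section{Non-existence of minimizers}

For a set $F$ in the collar and a point $x\in\partial\Omega$, define the height
\[
M(r)=\operatorname{ess\,sup}\{z:\ (y,z)\in F,\ |y|<r\}.
\]
If $F$ has density one at $x$ relative to $\Omega$, then $M(r)/r^2\to\infty$ as $r\to0$. So if $M(\delta)\le\eta\delta^2$, there is a largest radius $r=8^{-j}\delta$, with $j\ge1$, such that $M(r)>\eta r^2$. This radius satisfies
\begin{equation}\label{stop}
M(r)>\eta r^2,\qquad M(8r)\le64\eta r^2 .
\end{equation}
The following proposition shows that $K$ has to be small at such a scale.

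\begin{proposition}\label{key}
There is $c_0=c_0(n)>0$ such that the following holds. Let $F\subset\{d<z_0\}$ minimize $\cR_E$, with $\tr F=E$. Assume (\ref{stop}), where $8r\le r_0$ and $\eta r\le c_0$. Assume also that
\begin{equation}\label{hyp}
a(x)/2\le a\le2a(x),\quad H_a\le\eta\qquad\mbox{on }\{|y|<8r,\ 0\le z\le64\eta r^2\}.
\end{equation}
Then there is $\psi\in H^1(D_{3r}(x))$ with $0\le\psi\le1$ and
\begin{equation}\label{psi}
\int_{D_{2r}(x)}\psi^2\ge cr^m,\qquad\int_{D_{3r}(x)}|\nabla\psi|^2\le Cr^{m-2},\qquad\int_{K\cap D_{3r}(x)}\psi^2\le C\eta^2r^{m+2}.
\end{equation}
Moreover, $|E\cap D_{2r}(x)|\ge cr^m$.
\end{proposition}
{\bf Proof:} We work in the flat coordinates $(y,z)$, and write $B_\rho$ for balls about the origin of $\R^m$. Put $T=64\eta r^2$ and $\ell=T/r\le64c_0$. We take $c_0$ small enough that $T\le r/2$.

\medskip
{\em Step 1: an excess estimate.} Let $\rho$ be either $r$ or $4r$. Choose a smooth $\varphi(y)$ with $0\le\varphi\le T$ and $|\nabla\varphi|\le3\ell$, such that $\varphi=0$ on $B_\rho$ and $\varphi=T$ outside $B_{3\rho/2}$. For $\tau\ge0$ set
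\[
R_\tau=\{|y|<8r,\ z>\varphi(y)+\tau\},\qquad S_\tau=\{y\in B_{8r}:(y,\varphi(y)+\tau)\in F\},
\]
and
\[
U(\tau)=|F\cap R_\tau|,\quad v(\tau)=|S_\tau|,\quad X(\tau)=X(F;R_\tau),\quad A(\tau)=\cH^m(\partial^*F\cap R_\tau).
\]
By (\ref{stop}), $F\cap R_\tau$ lies in $B_{3\rho/2}\times(0,T]$. For a.e. $\tau$ we have $U'=-v$, and the divergence theorem for the field $e_z$ on $F\cap R_\tau$ gives $A=X+v$. In particular,
\begin{equation}\label{mono}
v(\tau')\le A(\tau)\ \mbox{ for a.e. }\tau'>\tau,\qquad U(\tau)\le TA(\tau).
\end{equation}

For $\tau>0$, the set $F\setminus R_\tau$ has the same trace as $F$. For a.e. $\tau$, its boundary is obtained from that of $F$ by replacing the part in $R_\tau$ with the graph of $\varphi+\tau$ over $S_\tau$. Minimality, (\ref{identity}), (\ref{compare}) and (\ref{hyp}) give
\[
X(\tau)\le C\ell^2v(\tau)+C\eta U(\tau).
\]
Since $\eta T=\ell^2/64$, (\ref{mono}) bounds the last term by $C\ell^2(X+v)$. For small $c_0$ we conclude that
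\begin{equation}\label{cacc}
X(\tau)\le C\ell^2v(\tau),\qquad A(\tau)\le Cv(\tau)\qquad\mbox{for a.e. }\tau>0 .
\end{equation}
Taking $\rho=4r$ and letting $\tau\to0$, we obtain
\begin{equation}\label{X0}
X_0:=X(F;B_{4r}\times\R)\le C\ell^2r^m\le C\eta^2r^{m+2}.
\end{equation}

\medskip
{\em Step 2: a lower bound for the volume.} Now take $\rho=r$. Slicing $F$ after the change of variables $z\mapsto z-\varphi(y)$, and using (\ref{cacc}), we find
\[
\int_\tau^\infty\operatorname{Per}(S_{\tau'})\,d\tau'\le\int_{\partial^*F\cap R_\tau}(|\nu'|+|\nabla\varphi|)\le\sqrt{2X(\tau)A(\tau)}+3\ell A(\tau)\le C\ell\,v(\tau).
\]
The isoperimetric inequality in $\R^m$, which also holds for $m=1$, gives $v(\tau')\le Cv(\tau')^{1/m}\operatorname{Per}(S_{\tau'})$. Since $v(\tau')\le Cv(\tau)$ by (\ref{mono}) and (\ref{cacc}), it follows that
\[
U(\tau)\le C\ell\,v(\tau)^{1+1/m}=C\ell\,(-U'(\tau))^{1+1/m}.
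\]
The first inequality in (\ref{stop}) says that $U>0$ on $(0,\eta r^2)$. On this interval we therefore have $(U^{1/(m+1)})'\le-c\,\ell^{-m/(m+1)}$. Integration yields
\begin{equation}\label{vol}
|F\cap(B_{3r/2}\times\R)|\ge U(0)\ge c\,\ell^{-m}(\eta r^2)^{m+1}\ge cTr^m .
\end{equation}

\medskip
{\em Step 3: the test function.} For $y\in B_{4r}$ let $h(y)=\int_0^T\chi_F(y,z)\,dz$, so that $0\le h\le T$. Let $\xi\in C_c^1(B_{4r};\R^m)$. With the surface integrals taken over $\partial^*F\cap\{z>0\}$, the divergence theorem gives
\[
\int h\,\nabla\cdot\xi\,dy=\int\xi\cdot\nu'\,d\cH^m,\qquad\int|\xi|^2\nu_z\,d\cH^m=\int_{\tr F}|\xi|^2\,dy .
\]
The second identity implies $\int|\xi|^2d\cH^m\le\|\xi\|_2^2+\|\xi\|_\infty^2X_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dualest}
\Big|\int h\,\nabla\cdot\xi\,dy\Big|^2\le2X_0\big(\|\xi\|_2^2+\|\xi\|_\infty^2X_0\big).
\end{equation}

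Fix $e\in\R^m$ with $|e|\le T$, and put $\Delta_eh=h(\cdot+e)-h$. Given $\zeta\in C_c^1(B_{3r})$ with $|\zeta|\le T$, take $\xi(y)=e\int_0^1\zeta(y-\theta e)\,d\theta$. Then
\[
\int\zeta\,\Delta_eh=-\int h\,\nabla\cdot\xi,\qquad\|\xi\|_2\le T\|\zeta\|_2,\qquad\|\xi\|_\infty\le T^2 .
\]
Let $\zeta$ tend to $\Delta_eh$ in $L^2(B_{3r})$. With $N=\int_{B_{3r}}|\Delta_eh|^2$, inequality (\ref{dualest}) becomes $N^2\le2T^2X_0(N+T^2X_0)$. Thus $N\le CT^2X_0$. If $h_T$ is the standard mollification of $h$ at scale $T$, Minkowski's inequality now gives
\begin{equation}\label{moll}
\int_{B_{3r}}|h_T-h|^2\le CT^2X_0,\qquad\int_{B_{3r}}|\nabla h_T|^2\le CX_0 .
\end{equation}

Here we use the hypothesis $\tr F=E$. For a.e. $y\in K$ with $h(y)>0$, the function $\chi_F(y,\cdot)$ starts from $0$ and later jumps to $1$. Therefore
\begin{equation}\label{over}
|K\cap B_{4r}\cap\{h>0\}|\le\int_{\partial^*F\cap\{|y|<4r,\ z>0\}}(\nu_z)_-\,d\cH^m\le X_0 .
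\end{equation}

Set $\psi=h_T/T$. By (\ref{vol}) and $T\le r/2$ we have $\int_{B_{2r}}\psi\ge cr^m$, which gives the first inequality in (\ref{psi}). The second follows from (\ref{X0}) and (\ref{moll}). The third follows from these and (\ref{over}). Finally,
\[
|E\cap D_{2r}(x)|\ge\int_{E\cap D_{2r}(x)}\psi^2\ge(c-Cc_0^2)\,r^m,
\]
and we decrease $c_0$ if necessary. \hfill$\Box$

\medskip

The estimates (\ref{psi}) only show that $W_\eta(K;x,3r)$ is bounded. The next lemma obtains smallness by passing to smaller balls.

\begin{lemma}\label{average}
There are $c_1,C_1>0$, depending only on $n$, with the following property. Let $0\le\psi\le1$ satisfy (\ref{psi}), and let $\kappa\ge4\eta$. Let $A\subset\partial\Omega$ satisfy $|D_{3r}(x)\setminus A|\le c_1r^m$, and suppose that $W_\kappa(K;y,\rho)\ge w$ for all $y\in A$ and $\rho\le r$. Then $w\le C_1\eta/\kappa$.
\end{lemma}
{\bf Proof:} Put $\rho=(\eta/\kappa)^{1/2}r\le r/2$. For $y\in A\cap D_{5r/2}(x)$,
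\[
w\int_{D_\rho(y)}\psi^2\le\rho^2\int_{D_\rho(y)}|\nabla\psi|^2+(\kappa\rho)^{-2}\int_{K\cap D_\rho(y)}\psi^2 .
\]
Integrate in $y$. By Fubini's theorem and (\ref{psi}), the right side gives at most $C(\eta/\kappa)\rho^mr^m$. Since $\psi\le1$, the left side gives at least $w\rho^m(c-Cc_1)r^m$. Choose $c_1$ small. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main}:} By (\ref{etas}), the Wiener condition implies that at a.e. $x$ we have $w_\eta(f;x)=0$ for every $\eta>0$. So (i) implies (ii) by Theorem \ref{fixed}(a). In the ball, (i) implies (iii) by the same theorem and Lemma \ref{invariance}, and (iii) implies (iv).

Now suppose that (i) fails. After possibly replacing $f$ by $-f$, there are rational numbers $\alpha<\alpha'$ such that $K_0=\{f<\alpha\}$ fails to be thin on a subset of $\{f>\alpha'\}$ of positive measure. Hence there are $w,\delta_0>0$ and a compact set $A\subset\{f>\alpha'\}$ of positive measure such that
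\begin{equation}\label{thick}
W_1(K_0;y,\rho)\ge w\qquad\mbox{for all }y\in A,\ \rho\le\delta_0 .
\end{equation}
In particular $|K_0|>0$. We show that (ii) and (iv) fail.

\medskip
{\em Failure of (ii).} Fix $0<\eta\le1/4$ with $C_1\eta<w$. By concentrating near a density point of $K_0$, choose a smooth function $b>0$ on $\partial\Omega$ with
\begin{equation}\label{b}
\int_{K_0}b>2\int_{\partial\Omega\setminus K_0}b .
\end{equation}
Let $a_0$ be a smooth positive function on $\overline\Omega$ with $a_0\cJ=b(y)$ in the collar. By the density theorem and Egorov's theorem, there are $A'\subset A$ of positive measure and $\delta>0$ such that
\[
|D_{3r}(x)\setminus A|\le c_1r^m\qquad\mbox{for all }x\in A',\ r\le\delta .
\]
Put $z_1=\eta\delta^2$. Decreasing $\delta$, we arrange that $\delta\le\min\{\delta_0,r_0\}$, $\eta\delta\le c_0$, $4z_1<z_0$ and $e^{-\eta z_1}\ge0.9$. We also arrange that $a_0$ varies by a factor of at most $3/2$ on each cylinder $\{|y|<\delta,\ z\le z_1\}$.

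Let $a=a_0\,\beta(d)$, where $\beta$ is a smooth positive function such that
\begin{itemize}
\item $\beta(0)=1$, $\beta'(0)=-\eta$, and $-\eta\beta\le\beta'\le0$ on $[0,z_1]$;
\item $\beta'>0$ on $(z_1,4z_1)$, and $\beta$ is constant on $[4z_1,\infty)$;
\item $\Lambda\le\beta\le2\Lambda$ on $[2z_1,\infty)$, for a large number $\Lambda$.
\end{itemize}
Then $H_a=-\beta'/\beta$ in the collar. In particular $H_a=\eta$ on $\partial\Omega$, so $a$ is mean convex.

Suppose that (\ref{prob}) has a solution $u$ for this weight. By Lemma \ref{levels} there is $t\in(\alpha,\alpha')$ such that $F=\{u>t\}$ minimizes $\cR_E$ and $\tr F=E$, where $E=\{f>t\}$. Note that $K\supset K_0$ and $E\supset A$. The first hypothesis of Lemma \ref{confine} holds if $\Lambda$ is large enough, independently of $u$ and $t$. The second holds by (\ref{b}), since $\beta\ge0.9$. So $F\subset\{d\le3z_1\}$.

For a.e. $z\in(z_1,3z_1)$, identity (\ref{identity}) gives
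\[
0\ge\cR_E(F)-\cR_E(F\cap\{d<z\})\ge-\int_{F\cap\{d>z\}}aH_a .
\]
As $H_a<0$ on $\{z_1<d\le3z_1\}$, we conclude that $F\subset\{d\le z_1\}$. Choose $x\in A'$ at which $F$ has density one. Then $M(\delta)\le\eta\delta^2$, so (\ref{stop}) holds for some $r\le\delta/8$, and (\ref{hyp}) holds by construction. Proposition \ref{key} and Lemma \ref{average}, with $\kappa=1$, give $w\le C_1\eta$. This is a contradiction.

\medskip
{\em Failure of (iv).} Let $\Omega$ be the unit ball and $a\equiv1$. Then $H_a\le\eta:=2m$ in the collar, if $z_0\le1/2$. Choose a density point $y_0\notin A$ of $K_0$, and identify $\partial\Omega$ with $\R^m\cup\{\infty\}$ by stereographic projection from $y_0$. Let $\Psi_\lambda(y)=\lambda y$ for $0<\lambda<1$. In this part, all constants are independent of $\lambda$.

On a fixed neighborhood of $A$, the map $\Psi_\lambda$ multiplies spherical distances by factors between $\lambda/Q$ and $Q\lambda$, for some $Q$. By Lemma \ref{invariance}, (\ref{thick}) and Egorov's theorem, there are $w'>0$, $\delta_1\in(0,1)$ and $A'\subset A$ of positive measure such that, for all $r\le\lambda\delta_1$,
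\begin{equation}\label{moved}
\begin{array}{ll}
W_{1/\lambda}(\Psi_\lambda K_0;y,r)\ge w'&\mbox{for }y\in\Psi_\lambda A,\\[1mm]
|D_{3r}(x)\setminus\Psi_\lambda A|\le c_1r^m&\mbox{for }x\in\Psi_\lambda A' .
\end{array}
\end{equation}

Let $E_0=\partial\Omega\setminus K_0$. Since $y_0$ is a density point of $K_0$, the Lebesgue measure of $E_0\cap B_R$ in $\R^m$ is $o(R^m)$ as $R\to\infty$. This has two consequences. First, $|\Psi_\lambda E_0|\to0$ as $\lambda\to0$. Second, fix a small $\delta\le r_0$ with $\eta\delta\le c_0$. For every $\epsilon>0$ there is $\Lambda\ge1$ such that
\begin{equation}\label{sparse}
|\Psi_\lambda E_0\cap D_{2r}(x)|<\epsilon r^m\qquad\mbox{for }x\in\Psi_\lambda A,\ \Lambda\lambda\le r\le\delta .
\end{equation}
We take for $\epsilon$ the constant in the last assertion of Proposition \ref{key}.

Suppose that the problem with datum $f\circ\Psi_\lambda^{-1}$ has a solution, with $\lambda$ small. As before, we obtain a minimizer $F$ of $\cR_E$ with $\tr F=E$, where $\Psi_\lambda A\subset E\subset\Psi_\lambda E_0$. By Lemma \ref{confine}, $F\subset\{d\le\eta\delta^2\}$. Choose $x\in\Psi_\lambda A'$ at which $F$ has density one. By Proposition \ref{key} and (\ref{sparse}), condition (\ref{stop}) cannot hold at any radius $r=8^{-j}\delta\ge\Lambda\lambda$. Hence $M(r)\le\eta r^2$ at all these radii, and
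\[
M(\lambda\delta_1)\le M(\Lambda\lambda)\le64\eta\Lambda^2\lambda^2=\eta'(\lambda\delta_1)^2,\qquad\mbox{where }\eta':=64\eta\Lambda^2/\delta_1^2 .
\]
So (\ref{stop}) holds, with $\eta'$ in place of $\eta$, for some $r\le\lambda\delta_1/8$. For small $\lambda$ we may apply Proposition \ref{key} with $\eta'$, and then Lemma \ref{average} with $\kappa=1/\lambda$. By (\ref{moved}) we get $w'\le C_1\eta'\lambda$, which is false for small $\lambda$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{fixed}(b):} After possibly replacing $f$ by $-f$, we find numbers $\alpha<\alpha'$ and $\eta,\delta>0$, and a set $A\subset\{f>\alpha'\}$ of positive measure, such that for all $x\in A$
\[
\eta/4\le H_a(x)\le\eta/2,\qquad W_{H_a(x)}(K_0;x,r)>C_n\ \mbox{ for }r\le\delta,
\]
where $K_0=\{f<\alpha\}$. Decrease $\delta$ so that $\delta\le r_0$, $\eta\delta\le c_0$, and (\ref{hyp}) holds for all $x\in A$ and $8r\le\delta$. Let $D$ be a small geodesic ball with $|A\cap D|>0$, and let $\tilde f$ equal $f$ in $D$ and $\alpha-1$ outside $D$.

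Suppose that the problem with datum $\tilde f$ has a solution. Lemma \ref{levels}, at a level in $(\alpha,\alpha')$, gives a minimizer $F$ of $\cR_E$ such that
\begin{equation}\label{loc}
\tr F=E,\qquad A\cap D\subset E\subset D,\qquad K\supset K_0 .
\end{equation}
If $D$ is small enough, then $F\subset\{d\le\eta\delta^2\}$ by Lemma \ref{confine}. At a point $x\in A\cap D$ where $F$ has density one, (\ref{stop}) holds for some $r\le\delta/8$. Proposition \ref{key} gives $W_\eta(K_0;x,3r)\le C$. By (\ref{etas}), $W_{H_a(x)}(K_0;x,3r)\le16C$. This is a contradiction if $C_n=16C$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{disk}(b):} Now we choose $A\subset\{f>\alpha'\}$ of positive measure and $\epsilon,\delta>0$ such that $|K_0\cap I|\ge(\frac1{48}+\epsilon)|I|^3$ for all arcs $I$ that meet $A$ and have $|I|\le\delta$. Localize $f$ to a small arc $D$ as above. If there is a solution, we obtain a minimizer $F$ satisfying (\ref{loc}) and lying in a thin collar.

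The boundary of a perimeter minimizing set in the open disk is a locally finite union of disjoint chords (see \cite{GM}). Here their total length is at most $\cR_E(\emptyset)\le|D|$. Each chord cuts off a small cap, and each cap is contained in a maximal one. The complement of the maximal closed caps is star-shaped about the center and does not meet $F$. By slicing along radii, almost every point of $\tr F$ lies on the arc of a maximal cap. So some maximal cap $P$ has an arc $I$ that meets $A$, and $|I|\le\frac\pi2|D|$.

The set $F$ is adjacent to the whole chord of $P$ from the inside. Thus $P\setminus F$ has zero trace on the chord and trace $K\cap I$ on the arc. The divergence theorem for a constant field orthogonal to the chord shows that the perimeter of $F$ in the interior of $P$ is at least $\cos(|I|/2)\,|K\cap I|$. Consequently
\[
0\le\cR_E(F\setminus P)-\cR_E(F)\le|I|-|K\cap I|-2\sin\frac{|I|}2-\cos\frac{|I|}2\,|K\cap I| .
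\]
It follows that
\[
|K_0\cap I|\le|K\cap I|\le\frac{|I|^3}{24\,(1+\cos(|I|/2))},
\]
which is a contradiction if $D$ is small. \hfill$\Box$

\section{Sobolev data and generic data}\label{S5}

In this section, constants may depend on anything except the radius $r$ and the other length scales.

\medskip

{\bf Proof of Corollary \ref{sobolev}:} Let $\sigma=2/3$ if $m=1$, and $\sigma=1$ if $m\ge2$.

\medskip
{\em Sufficiency.} By lowering $s$ we may assume that $sp=\sigma$. Fix $\alpha<\alpha'$, and let
\[
g=\min\Big\{1,\frac{(\alpha'-f)_+}{\alpha'-\alpha}\Big\}\in W^{s,p}(\partial\Omega).
\]
Then $g=1$ on $K=\{f\le\alpha\}$, and $g=0$ on $\{f\ge\alpha'\}$. It suffices to show that $K$ is thin at a.e. point of $\{g=0\}$. Indeed, applying this to $\pm f$ and to all rational $\alpha<\alpha'$ gives the Wiener condition.

Let $Q$ be the cube of side $2r$ centered at $x$ in normal coordinates, and put
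\[
S=\int_Q\int_Q\frac{|g(y)-g(y')|^p}{|y-y'|^{m+\sigma}}\,dy\,dy' .
\]
For a.e. $x$ we have $S=o(r^m)$. To see this, restrict the inner integral to points $y'$ within distance $1/k$ of $y$. The resulting functions of $y$ are integrable on $\partial\Omega$ and decrease to zero a.e. as $k\to\infty$, and we apply the Lebesgue differentiation theorem to each of them. We may also assume that the mean of $g$ on $Q$ is at most $1/4$.

Let $g_\ell$ be the function obtained by averaging $g$ over the dyadic subcubes of $Q$ of side $\ell$. By Jensen's inequality,
\begin{equation}\label{poinc}
\int_Q|g-g_\ell|^p\le C\ell^\sigma S .
\end{equation}
Fix a dyadic side length $\ell_0$ comparable to $r^{2/\sigma}$. Call a dyadic cube of side $\ell\in[\ell_0,r]$ {\em bad} if $|g_\ell-g_{2\ell}|>c_*(\ell_0/\ell)^{1/(4p)}$ on it. Here $c_*$ is so small that these thresholds add up to at most $1/4$. By (\ref{poinc}), the number of bad cubes of side $\ell$ satisfies
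\[
N_\ell\le C\ell^{\sigma-m}(\ell/\ell_0)^{1/4}S .
\]
Outside the union $Y$ of the bad cubes we have $g_{\ell_0}\le1/2$. Using (\ref{poinc}) again,
\begin{equation}\label{rest}
|(K\cap Q)\setminus Y|\le C\ell_0^\sigma S=o(r^{m+2}).
\end{equation}

If $m=1$, then $N_\ell\le C\ell_0^{-1/3}S\le CS/r=o(1)$. So there are no bad cubes for small $r$, and (\ref{rest}) gives (\ref{planar}).

If $m\ge2$, choose for each bad cube a cutoff function that equals one on the cube and vanishes outside its double. Let $1-\psi$ be the maximum of these functions. Then
\[
\int|\nabla\psi|^2\le C\sum_\ell N_\ell\,\ell^{m-2}\le\frac{CS}{\ell_0}=o(r^{m-2}),\qquad
|\{\psi\ne1\}|\le C\sum_\ell N_\ell\,\ell^m=o(r^m).
\]
Since $\psi=0$ on $Y$, (\ref{rest}) gives $\int_{K\cap Q}\psi^2=o(r^{m+2})$. Thus $W_1(K;x,r)\to0$.

The same proof applies to $f\in BV(\partial\Omega)$. For $m\ge2$, take $p=1$ and $S=|Dg|(Q)$, which is $o(r^m)$ at a.e. point of $\{g=0\}$. For $m=1$, use $BV\subset W^{2/3,1}$.

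\medskip
{\em Necessity.} Suppose that $sp<\sigma$, and choose $\gamma\in(0,1)$ with $sp<\sigma(2-\gamma)/2$. Define
\[
r_j=2^{-j},\qquad\rho_j=r_j^{2/\sigma},\qquad(\rho_j/L_j)^m=r_j^{2-\gamma}.
\]
Then $L_j\le r_j^{1+\gamma/2}$. Work in the unit cube of a coordinate chart of $\partial\Omega$. In each cell of the grid of side $L_j$ contained in this cube, place a concentric cube of side $\rho_j$. Let $K$ be the union of all these small cubes for $j\ge j_0$. If $j_0$ is large, $K$ occupies less than half of the unit cube. Since $sp<1$, the fractional perimeter $[\chi_G]^p_{W^{s,p}}$ of a cube $G$ of side $\rho$ is at most $C\rho^{m-sp}$. It is also subadditive under unions, so
\[
[\chi_K]^p_{W^{s,p}}\le C\sum_jL_j^{-m}\rho_j^{m-sp}=C\sum_jr_j^{2-\gamma-2sp/\sigma}<\infty .
\]

Let $q$ be a cell of side $L=L_j$, and let $q'$ be its small cube, of side $\rho=\rho_j$. The averages of a function $\psi$ over concentric cubes of sides comparable to $\ell$ differ by at most $C\ell^{1-m/2}\|\nabla\psi\|_{L^2(q)}$. Summing over the dyadic scales between $\rho$ and $L$, we get
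\[
\int_q\psi^2\le C(L/\rho)^m\int_{q'}\psi^2+CL^m\Gamma\int_q|\nabla\psi|^2,
\]
where $\Gamma=L$ if $m=1$, and $\Gamma=\rho^{2-m}\log^2(L/\rho)$ if $m\ge2$. In both cases $L^m\Gamma\le Cr_j^{2+\gamma/2}$.

Let $x$ be an interior point of the unit cube, and let $r_{j+1}<r\le r_j$ with $j$ large. The cells contained in $D_r(x)$ cover this ball except for a boundary strip of width $CL$. By the trace inequality, the integral of $\psi^2$ over the strip is at most $C(L/r)\int_{D_r(x)}(\psi^2+r^2|\nabla\psi|^2)$. Summing over the cells and absorbing the small term, we obtain
\[
\int_{D_r(x)}\psi^2\le Cr^{\gamma/2}\Big(r^2\int_{D_r(x)}|\nabla\psi|^2+r^{-2}\int_{K\cap D_r(x)}\psi^2\Big).
\]
Hence $W_\eta(K;x,r)\to\infty$ for every $\eta>0$. For $f=1-\chi_K$, we thus have $w_{H_a(x)}(f;x)=\infty$ on a set of positive measure. By Theorem \ref{fixed}(b), the problem has no solution for some localization of $f$. This localization belongs to $W^{s,p}(\partial\Omega)$, because $sp<1$. \hfill$\Box$

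\medskip

{\bf Proof of Corollary \ref{generic}:} Fix rational numbers $\alpha<\alpha'$ and an integer $k\ge1$. Let $O$ be the set of $f\in L^1(\partial\Omega)$ for which there is $r<1/k$ such that
\[
\big|\big\{x:\ f(x)>\alpha',\ |D_r(x)\cap\{f<\alpha\}|\ge r^{m+2}/k\big\}\big|<2^{-k}.
\]
Every continuous function $f_0$ is an interior point of $O$. Indeed, put $\epsilon=(\alpha'-\alpha)/4$, and choose $r<1/k$ so that $f_0$ oscillates by less than $\epsilon$ on balls of radius $r$. If $f$ is close to $f_0$ in $L^1$, the set $Z=\{|f-f_0|>\epsilon\}$ has measure less than $\min\{2^{-k},r^{m+2}/k\}$. For $x\notin Z$ with $f(x)>\alpha'$, we have $D_r(x)\cap\{f<\alpha\}\subset Z$. So $f\in O$.

Thus $O$ contains a dense open set. Suppose $f$ and $-f$ belong to all of these countably many sets. Then the Borel--Cantelli lemma and the choice $\psi\equiv1$ in (\ref{W}) show that $f$ satisfies the Wiener condition. So the set $\mathcal W$ of functions satisfying this condition is residual. By Baire's theorem, $\mathcal W$ meets $f-\mathcal W$ for every $f\in L^1(\partial\Omega)$, and the last assertion follows from Theorem \ref{main}. \hfill$\Box$

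\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\em Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, Ann. Mat. Pura Appl. 135 (1983).

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in {\em Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.

\bibitem{Go1} W. G\'orny, Planar least gradient problem: existence, regularity and anisotropic case, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{Go2} W. G\'orny, Existence of minimisers in the least gradient problem for general boundary data, Indiana Univ. Math. J. 70 (2021).

\bibitem{Go3} W. G\'orny, The trace space of anisotropic least gradient functions depends on the anisotropy, Math. Ann. 387 (2023).

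\bibitem{GM} W. G\'orny and J. M. Maz\'on, {\em Functions of Least Gradient}, Birkh\"auser, 2024.

\bibitem{JMN} R. L. Jerrard, A. Moradifam and A. Nachman, Existence and uniqueness of minimizers of general least gradient problems, J. Reine Angew. Math. 734 (2018).

\bibitem{Kl} J. Kline, Non-locality, non-linearity, and existence of solutions to the Dirichlet problem for least gradient functions in metric measure spaces, Rev. Mat. Iberoam. 39 (2023).

\bibitem{Ma} J. M. Maz\'on, The Euler--Lagrange equation for the anisotropic least gradient problem, Nonlinear Anal. Real World Appl. 31 (2016).

\bibitem{MRS} J. M. Maz\'on, J. D. Rossi and S. Segura de Le\'on, Functions of least gradient and 1-harmonic functions, Indiana Univ. Math. J. 63 (2014).

\bibitem{Me} D. Meyer, On the attainment of boundary data in variational problems with linear growth, preprint, 2025.

\bibitem{Mo} A. Moradifam, Existence and structure of minimizers of least gradient problems, Indiana Univ. Math. J. 67 (2018).

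\bibitem{MNT} A. Moradifam, A. Nachman and A. Tamasan, Uniqueness of minimizers of weighted least gradient problems arising in conductivity imaging, arXiv:1404.5992.

\bibitem{NTT} A. Nachman, A. Tamasan and A. Timonov, Recovering the conductivity from a single measurement of interior data, Inverse Problems 25 (2009).

\bibitem{ST} G. Spradlin and A. Tamasan, Not all traces on the circle come from functions of least gradient in the disk, Indiana Univ. Math. J. 63 (2014).

\bibitem{SWZ} P. Sternberg, G. Williams and W. P. Ziemer, Existence, uniqueness, and regularity for functions of least gradient, J. Reine Angew. Math. 430 (1992).

\end{thebibliography}

\end{document}
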